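\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\widetilde{\nu}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Cp}{\mathrm{Cap}}

\title{The heat kernel KPZ formula at fixed time and at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Garban, Rhodes and Vargas proved a KPZ relation, for $\gamma<2$, for the dimension defined by the Mellin--Barnes transform of the Liouville heat kernel. We prove the relation for the heat kernel itself, as predicted by David and Bauer, in the whole range $\gamma\in(0,2]$. For a Frostman measure we obtain the almost sure short time asymptotics, including the prefactor, which is expressed through the KPZ quantum measure of the fractal. We also determine, for every Borel set and every exponent, whether the heat kernel capacity is positive. In particular the dimension formula extends to $\gamma=2$.
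\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} KPZ formula, Liouville heat kernel, critical Liouville Brownian motion, Gaussian multiplicative chaos, capacity.}

\section{Introduction}

Let $X$ be a planar free field and let $\gamma\in(0,2]$. Liouville quantum gravity (LQG) is the geometry of the formal tensor $e^{\gamma X(x)}dx^2$. Its volume form is a Gaussian multiplicative chaos \cite{Kah,DRSV1}. Its diffusion, the Liouville Brownian motion, was built in \cite{GRV1,Ber} for $\gamma<2$ and in \cite{RVcrit} for $\gamma=2$. We write $\p_t(x,y)$ for the heat kernel of this diffusion and $p_t(x,y)$ for the Euclidean one.

The Knizhnik--Polyakov--Zamolodchikov (KPZ) formula \cite{KPZ} states that a fixed set of Euclidean dimension $d\in[0,2]$ has normalised quantum dimension $s\in[0,1]$, where
\begin{equation}\label{kpz}
d=\xi(s),\qquad \xi(q):=\Big(2+\frac{\gamma^2}{2}\Big)q-\frac{\gamma^2}{2}q^2 .
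\end{equation}
The first rigorous versions \cite{DS,RV11,DRSV2} define $s$ through the quantum volume of Euclidean balls. David and Bauer \cite{DB} proposed to read $s$ from the short time behaviour of the heat kernel instead. In the formulation of \cite[(1.2)--(1.3)]{BGRV}, their prediction is the following. Take a $d$-dimensional measure $\nu$, for which
\begin{equation}\label{euclid}
\iint p_t(x,y)\,\nu(dx)\nu(dy)=t^{d/2-1+o(1)}\qquad(t\to0),
\end{equation}
and let $\tn=e^{s\gamma X}\nu$ be its gravitational dressing. Then one should have
\begin{equation}\label{DB}
\E\Big[\iint \p_t(x,y)\,\tn(dx)\tn(dy)\Big]=t^{s-1+o(1)}\qquad(t\to0).
\end{equation}

Berestycki, Garban, Rhodes and Vargas \cite{BGRV} proved a time-integrated counterpart. They used the Mellin--Barnes transform $\int_0^\infty t^{-s}e^{-\alpha t}\p_t(x,y)\,dt$ to define an $s$-capacity. They showed that, for $\gamma<2$ and a fixed bounded set, the resulting dimension obeys \eqref{kpz}. Their theorem locates the exponent at which the capacity vanishes. It does not decide what happens at that exponent, does not give asymptotics at a given time, and does not cover $\gamma=2$.

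Later work has gone in other directions. Gwynne and Pfeffer \cite{GP} proved \eqref{kpz} for the Hausdorff dimension in the LQG metric. Pointwise heat kernel estimates were obtained in \cite{MRVZ,DZZ} and, for $\gamma=\sqrt{8/3}$, up to polylogarithmic factors in the exponential in \cite{AKKM}. The closest fixed time result that we know is due to Berestycki and Klein \cite{BK}. They show that the KPZ exponent of the boundary of a domain governs its heat content, in probability, and the second term of its expected heat trace, in both cases up to a factor $t^{o(1)}$. These later results all concern $\gamma<2$.

Our main result, stated precisely in Theorem \ref{T}, proves \eqref{DB} and sharpens it to an almost sure asymptotic formula.

\begin{theorem}\label{T:intro}
Let $\gamma\in(0,2]$, $s\in(0,1)$ and $d=\xi(s)$, and let $\nu$ be a compactly supported probability measure. Then \eqref{euclid} implies \eqref{DB}. If $\nu(B(x,r))\le Cr^d$ for all $x$ and $r$, then almost surely and in $L^1$, as $t\to0$,
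\[
t^{1-s}\iint \p_t(x,y)\,\tn(dx)\tn(dy)=\mathfrak c\int\Theta_{\ln(1/t)}(x)\,\tn(dx)+o(1).
\]
The constant $\mathfrak c\in(0,\infty)$ does not depend on $\nu$, and $\Theta_L(x)$ is the explicit deterministic average \eqref{Theta} of the densities $\nu(B(x,r))/r^d$.
\end{theorem}

For a $C^1$ curve, for instance, the rescaled heat kernel converges almost surely to a constant times the total dressed length. The estimates behind Theorem \ref{T:intro} also lead to an exact form of the main theorem of \cite{BGRV}; see Theorem \ref{Tcap}.

\begin{theorem}\label{Tcap:intro}
Let $\gamma\in(0,2]$ and $s\in(0,1)$, and fix a Borel set $A\subset\R^2$. The heat kernel $s$-capacity of $A$ is almost surely positive if $A$ has positive Riesz capacity of order $\xi(s)$, and almost surely zero otherwise. In particular, the heat kernel dimension of $A$ satisfies \eqref{kpz} for every $\gamma\in(0,2]$.
\end{theorem}

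\begin{remark}
The value $\gamma=2$ is the end of the natural range: beyond it the chaos is atomic, and planar Brownian motion does not hit points. As in \cite{BGRV}, the set and the measure must not depend on the field. We identify $\mathfrak c$ as the limit of a two-point function, but we have no closed formula for it.
\end{remark}

We take from \cite{BGRV} the Brownian bridge representation of \cite{RVspec} and its combination with Girsanov's theorem and Kahane's inequality. The main new step is a local limit theorem, in the variable $\ln|x-y|$, for the two-point function of the resolvent (Proposition \ref{profile}). It makes precise, for the heat kernel, the picture of \cite{DS} in which the logarithm of the quantum area is a Brownian motion with drift. As in \cite{BW}, we pass from Laplace transforms to fixed times by a Tauberian argument. The almost sure statement is analogous to Nerman's theorem \cite{Ner}, and we prove it by martingale estimates of the kind used in \cite{Big}. The upper bound on capacities is modelled on the theory of random networks on trees \cite{LP,PP}. The proof in \cite{BGRV} uses the H\"older regularity of the Liouville measure, which fails at $\gamma=2$. We replace it by a variational argument.

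\section{Setup}

A dilation of the plane only changes the mass of the field. We therefore assume that the sets and measures in our statements lie in $B(0,1/2)$.

\subsection{Massive free field}
As in \cite{BGRV}, $X$ is the centred Gaussian field with covariance $G(x-y)$, where $m>0$ and
\[
G(x)=\int_0^\infty e^{-\frac{m^2v}{2}-\frac{|x|^2}{2v}}\frac{dv}{2v}=\int_0^\infty k_m(e^vx)\,dv .
\]
Here $k_m(x)$ is the characteristic function of a random vector $\Xi$ with density $\pi^{-1}m^2(m^2+|w|^2)^{-2}$. It is radial, positive and Lipschitz, and it decays exponentially.

We need a decomposition with finite range of dependence, in the spirit of \cite{JSW}. Let $\phi\ge0$ be a smooth radial function supported in $B(0,1)$ which is the characteristic function of a vector $\Xi'$, taken independent of $\Xi$. Put
\[
K_\ell(x)=\int_0^\ell(\phi k_m)(e^vx)\,dv,\qquad K=K_\infty .
\]
The spectral densities of $G$ and $K$ are $\Pb(|\Xi|\le|w|)/(2\pi|w|^2)$ and $\Pb(|\Xi+\Xi'|\le|w|)/(2\pi|w|^2)$. By Anderson's inequality the first is the larger, so $G-K$ is positive definite. Moreover $(G-K)(x)=\int_{|x|}^\infty(1-\phi(v))k_m(v)\,dv/v$ is nonnegative and Lipschitz. We may thus write $X=Z+Y$, where $Z$ is a continuous stationary Gaussian field of some variance $\sigma^2$, and $Y=\lim Y_\ell$ is independent of $Z$. The process $(Y_\ell)_{\ell\ge0}$ has independent increments, and $Y_\ell$ has covariance $K_\ell$.

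Let $X_\ell=Z+Y_\ell$, let $G_\ell$ be its covariance, and let $\cF_\ell=\sigma(Z,Y_v;\,v\le\ell)$. Then
\begin{equation}\label{cov}
G_\ell(0)=\ell+\sigma^2,\qquad 0\le G_\ell(0)-G_\ell(x)\le Ce^\ell|x|,\qquad G(x)=G_\ell(x)+K(e^\ell x).
\end{equation}
The field $Y^\ell=(Y-Y_\ell)(e^{-\ell}\cdot)$ is a copy of $Y$ independent of $\cF_\ell$. The restrictions of $(Y_v-Y_\ell)_{v\ge\ell}$ to sets at mutual distance at least $e^{-\ell}$ are independent.

Let $O_\ell(x)$ be the supremum of $|X_\ell-X_\ell(x)|$ on $B(x,e^{-\ell})$. The Dudley and Borell inequalities show that $O_\ell(x)$ has Gaussian tails, uniformly in $\ell$. With Girsanov's theorem and a union bound, this gives for fixed $\theta,\theta'$
\begin{equation}\label{gauss}
\E\big[e^{\theta X_\ell(x)+\theta'O_\ell(x)}\big]\le Ce^{\theta^2\ell/2},\qquad
\Pb\Big(\sup_{B(0,1)}|X_\ell|>w\Big)\le Ce^{2\ell-cw^2/(1+\ell)} .
\end{equation}
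The radius $e^{-\ell}$ may be replaced by any fixed multiple. All the constructions and estimates below also apply to the field $Y$, which is the case $Z=0$. We then add a superscript $Y$.

\subsection{Liouville measure and Liouville Brownian motion}
Let $X^\eps$ be a mollification of $X$. The Liouville measure $M$ is the limit in probability of $e^{\gamma X^\eps-\frac{\gamma^2}2\E[(X^\eps)^2]}dx$, multiplied by $\sqrt{\ln(1/\eps)}$ if $\gamma=2$. We use the following known facts; see \cite{RVrev,GRV1} for $\gamma<2$, and \cite[Theorem 2.5]{Pow} and \cite{DRSV2,RVcrit} for $\gamma=2$.
\begin{itemize}
\item The limit exists, does not depend on the mollifier, and is an atomless Radon measure of full support.
\item The mass of a ball has finite moments of every order $q\in(-\infty,1)$.
\item Almost surely, $\int_{B(x,1)}\ln\frac1{|x-y|}M(dy)<\infty$ for $M$-almost every $x$. Hence $M$ charges no polar set.
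\end{itemize}
Since $X_\ell$ is continuous, the same limit defines a measure $M^\ell$ from $Y^\ell$. It is a local function of $Y^\ell$, it has the same properties, and
\begin{equation}\label{star}
M(dz)=\Lambda_\ell(z)\,M^\ell(e^\ell dz),\qquad \Lambda_\ell(z):=e^{\gamma X_\ell(z)-\frac{\gamma^2}2G_\ell(0)-2\ell}.
\end{equation}
By \eqref{gauss}, it follows that
\begin{equation}\label{mom}
\E[M(B(0,r))^q]\le Cr^{\xi(q)}\qquad(r\le1,\ q<1).
\end{equation}

Let $B$ be a planar Brownian motion, with law $P^x$ and expectation $E^x$. Let $F$ be its positive continuous additive functional with Revuz measure $M$ \cite[Theorem 5.1.4]{FOT}. A priori, $F$ is defined for starting points outside a polar set. But $B_\eps$ has a density, so the measure $dF$ on $(0,\infty)$ is defined under every $P^x$. For the same reason it is defined on the open lifetime interval of any Brownian bridge. We write $F(t)\in[0,\infty]$ for the mass of $(0,t)$. Multiplying $M$ by a function $f$ multiplies $dF$ by $f(B)$.

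Let $\cS$ be the set of $x$ such that $F$ is finite $P^x$-almost surely. Its complement is polar, and it is empty if $\gamma<2$ \cite{GRV1}. The Liouville Brownian motion is the process $B\circ F^{-1}$ on $\cS$.

For $x\neq y$, let $P^{x\to y,v}$ be the law of the bridge of duration $v$, and set
\[
\W_{x,y}=\int_0^\infty p_v(x,y)\,P^{x\to y,v}\,dv .
\]
Under $\W_{x,y}$, the letter $F$ denotes the total mass of $dF$. The following lemma is essentially known for $\gamma<2$ \cite{GRV2,MRVZ,RVspec}. The appendix gives a proof for all $\gamma\le2$.

\begin{lemma}\label{kernel}
Almost surely, the Liouville Brownian motion has a symmetric transition density $\p_t(x,y)$ with respect to $M$, which satisfies the Chapman--Kolmogorov equation at all points of $\cS$. For a nonzero finite measure $\mu$ on $\cS$, put
\[
h_\mu(t)=\iint\p_t(x,y)\,\mu(dx)\mu(dy),\qquad \hh_\mu(\lambda)=\int_0^\infty e^{-\lambda t}h_\mu(t)\,dt .
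\]
\begin{enumerate}
\item[(a)] For $x\ne y$ in $\cS$, the image of $\W_{x,y}$ under $F$ is $\p_t(x,y)\,dt$.
\item[(b)] The function $h_\mu$ is positive and nonincreasing.
\item[(c)] For $\lambda>0$ and $f$ Lipschitz with compact support,
$(\int f\,d\mu)^2\le\big(\frac12\int|\nabla f|^2dx+\lambda\int f^2dM\big)\,\hh_\mu(\lambda)$.
\end{enumerate}
\end{lemma}

\subsection{Mellin--Barnes transform and capacity dimension}
For $\alpha\ge0$, define
\[
\M_s^\alpha(x,y)=\int_0^\infty t^{-s}e^{-\alpha t}\p_t(x,y)\,dt,\qquad
C_s^\alpha(A)=\sup_\mu\Big(\iint\M^\alpha_s\,d\mu\,d\mu\Big)^{-1},
\]
where $\mu$ ranges over the probability measures carried by $A\cap\cS$. Put $\dim_\gamma(A)=\sup\{s>0;\ C_s^\alpha(A)>0\}$, with $\sup\emptyset=0$. For $\gamma<2$ and $\alpha>0$ these are the definitions of \cite{BGRV}. By Lemma \ref{kernel}(b), $C^\alpha_s(A)=0$ when $s\ge1$. Being a supremum of a Borel function over a Borel set of measures, $C_s^\alpha(A)$ is measurable for the completed $\sigma$-field.

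On the Euclidean side, let $I_\beta(\nu)=\iint|x-y|^{-\beta}\nu(dx)\nu(dy)$, and let $\Cp_\beta(A)$ be the supremum of $1/I_\beta(\nu)$ over the probability measures on $A$.

\subsection{Dressed measures}
Fix $s\in(0,1)$ and write
\[
d=\xi(s),\qquad a=s\gamma,\qquad b=\xi'(s)=2+\frac{\gamma^2}2-s\gamma^2>0,\qquad \kappa=e^{a(\gamma-a)\sigma^2/2}.
\]
Note that $d=a^2/2+sb>a^2/2$. Let $V_\ell=e^{aX_\ell-\frac{a^2}2G_\ell(0)}$. The KPZ relation is encoded in the identity
\begin{equation}\label{VL}
V_\ell=\kappa\,e^{d\ell}\Lambda_\ell^{\,s}.
\end{equation}
Let $\nu\ne0$ be a finite measure with $I_\beta(\nu)<\infty$ for some $\beta>a^2/2$. By Kahane's theory \cite{Kah,RVrev}, $V_\ell\nu$ is a uniformly integrable martingale. Its limit $\tn$ is the chaos $e^{aX-\frac{a^2}2\E[X^2]}\nu$. Almost surely it is nonzero and charges no set of Hausdorff dimension zero. In particular it is atomless and carried by $\cS$.

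We call $\nu$ a \emph{Frostman measure} if $\nu(B(x,r))\le Cr^d$ for all $x$ and $r$. For such a measure and $L>0$, let
\begin{equation}\label{Theta}
\Theta_L(x)=\int_\R e^{du}\,\nu(B(x,e^{-u}))\,\varphi_L(u)\,du,
\end{equation}
where $\varphi_L$ is the Gaussian density with mean $L/b$ and variance $\gamma^2L/b^3$. The functions $\Theta_L$ are uniformly bounded. Also $\sup_x|\Theta_{L+v}(x)-\Theta_L(x)|\to0$ as $L\to\infty$, uniformly for bounded $v$.

\subsection{KPZ formula}

\begin{theorem}\label{T}
Let $\gamma\in(0,2]$ and $s\in(0,1)$.
\begin{enumerate}
\item[(i)] If $I_\beta(\nu)<\infty$ for some $\beta>a^2/2$, then \eqref{euclid} and \eqref{DB} are equivalent. This energy condition follows from \eqref{euclid}.
\item[(ii)] There is $\mathfrak c=\mathfrak c(\gamma,s,m)\in(0,\infty)$ such that, for every Frostman measure $\nu$,
\begin{equation}\label{main}
t^{1-s}h_{\tn}(t)-\mathfrak c\int\Theta_{\ln(1/t)}\,d\tn\longrightarrow0\qquad(t\to0)
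\end{equation}
almost surely and in $L^1$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) If $\nu$ is Ahlfors regular, then $\Theta_L$ is also bounded below on its support. So $h_{\tn}(t)$ is of exact order $t^{s-1}$, almost surely and in mean.

(2) If $\Theta_L\to\theta$ $\nu$-almost everywhere, then $t^{1-s}h_{\tn}(t)\to\mathfrak c\int\theta\,d\tn$ almost surely. For arclength on a $C^1$ arc, $d=1$ and $\theta=2$.

(3) If $\Theta_L\to\theta$ in $L^1(\nu)$, the same limit holds in $L^1$. By the mean ergodic theorem this applies to the middle-third Cantor measure, with $\theta$ its average density \cite{BF}. The log-periodic oscillations of the Euclidean density are thus averaged out.

(4) The setting of \cite[(1.3)]{BGRV} is the Hausdorff measure $\mathcal H^d$ on a set with $0<\mathcal H^d(A)<\infty$. By the upper density theorem, it becomes a Frostman measure after removing a set of arbitrarily small measure.
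\end{remark}

\begin{theorem}\label{Tcap}
Let $\gamma\in(0,2]$ and $s\in(0,1)$. There are $c,C>0$ such that, for all Borel sets $A\subset B(0,1/2)$,
\[
c\,\Cp_{\xi(s)}(A)\le\E\big[C^0_s(A)\big]\le C\,\Cp_{\xi(s)}(A).
\]
For every Borel set $A\subset\R^2$, almost surely and for all $\alpha\ge0$, we have $C_s^\alpha(A)>0$ if and only if $\Cp_{\xi(s)}(A)>0$. Consequently the Hausdorff dimension of $A$ is almost surely equal to $\xi(\dim_\gamma(A))$.
\end{theorem}

\section{Proof of the heat kernel KPZ formulas}

The constants $c,C,\delta>0$ may change from line to line. They may depend on $\gamma$, $s$, $m$, on fixed exponents and on the Frostman constant. We write $L=\ln\lambda$, $r=|x-y|$ and $u=\ln(1/r)$.

\subsection{Background on Brownian paths}
For a path started at $x$, let $\tau_\eps$ be the exit time of $B(x,\eps)$. Under $\W_{x,y}$, let $\rho=\sup_v|B_v-x|$. The measures $\W_{x,y}$ are invariant under Brownian scaling and time reversal. They have the strong Markov property: on the event that a stopping time $T$ precedes the lifetime, the past is governed by $P^x$ and the future by $\W_{B_T,y}$. The mass of the paths staying in a disc is its Green function, so $\W_{x,y}(\rho\le R)=\pi^{-1}\ln(R/r)$ for $R\ge r$. We split the paths according to the events
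\[
\cA_i=\{e^{i-1}r<\rho\le e^ir\},\qquad i\ge1 .
\]

\begin{lemma}\label{initial}
If $\eps\le e^{i-1}r/2$ and $H\ge0$ depends on the path up to $\tau_\eps$, then $\W_{x,y}[H;\cA_i]\le E^x[H]$.
\end{lemma}
\begin{proof}
Let $R=e^{i-1}r$ and let $g$ be the Green function of $B(x,eR)$. The left-hand side is $E^x[H\,g(B_{\tau_R},y)]$. Given the path up to $\tau_\eps$, the point $B_{\tau_R}$ has density at most $3$ with respect to the uniform law on $\partial B(x,R)$. The mean of $g(\cdot,y)$ on that circle is $1/\pi$.
\end{proof}

The next lemma is valid at criticality. Its proof adapts the independent crossings used for the long scales in \cite{BGRV}.

\begin{lemma}\label{neg}
For every $q>0$, the quantity $\E E^x[F(\tau_\eps)^{-q}]$ is at most $C\eps^{\xi(-q)}$ if $\eps\le1$, and at most $C\eps^{-q/2}$ if $\eps\ge1$.
\end{lemma}
\begin{proof}
We first treat $Y$, under the annealed law and with $x=0$. Let $\chi=F(\tau_1)$. Its quenched mean is the Green potential of a nonzero measure, so $c_0:=\E E^0[e^{-\chi}]<1$. Let $\chi_i$ be the increment of $F$ from $\tau_{4i}$ until the path has moved by a distance $1$. These pieces of path have independent increments and lie in discs at mutual distance at least $2$. By stationarity and finite range of dependence, the $\chi_i$ are independent copies of $\chi$. Since $F(\tau_R)\ge\sum_{i<\lfloor R/4\rfloor}\chi_i$, the event $F(\tau_R)\le1$ has probability at most $e\,c_0^{\lfloor R/4\rfloor}$.

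By \eqref{star}, $\chi$ is at least $\exp(-4\ell-\gamma\sup_{B(0,1)}|Y_\ell|)$ times a copy of $F(\tau_{e^\ell})$. Taking $\ell=\sqrt w$ and using \eqref{gauss}, we see that the probability of $\chi\le e^{-w}$ decays faster than any exponential in $w$. So $\chi$ has all negative moments. Jensen's inequality applied to $\sum\chi_i$ then gives $\E E^0[F(\tau_R)^{-q}]\le CR^{-q}$ for $R\ge1$.

Passing from $Y$ to $X$ costs a factor $C\,\E\exp(q\gamma\sup_{B(0,R)}|Z|)$. This is $O(R^{q/2})$, because $\E\exp(\theta\sup_{B(0,R)}|Z|)\le C_\theta R^2$ for every $\theta$. Finally, the bound for $\eps\le1$ follows from \eqref{star} and \eqref{gauss} with $\ell=\ln(1/\eps)$.
\end{proof}

\subsection{The two-point function}
Girsanov's theorem gives, for every measurable $H\ge0$,
\begin{equation}\label{girs}
\E\iint H(x,y,M)\,\tn(dx)\tn(dy)=\iint e^{a^2G(x-y)}\,\E\,H\big(x,y,e^{a\gamma(G(\cdot-x)+G(\cdot-y))}M\big)\,\nu(dx)\nu(dy).
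\end{equation}
Indeed, on $\{r>e^{-\ell}\}$ the conditional expectation of $\tn\otimes\tn$ given $\cF_\ell$ is $V_\ell\nu\otimes V_\ell\nu$. So the weighting shifts each $X_\ell$ by $a(G_\ell(\cdot-x)+G_\ell(\cdot-y))$. By \eqref{star} this has the stated effect on $M$ away from $x$ and $y$, and there are no atoms.

We therefore introduce
\[
\Pi_r=e^{a^2G(x-y)}\,\Pb\otimes\W_{x,y},\qquad d\hF=e^{a\gamma(G(B-x)+G(B-y))}\,dF\ \ge\ dF .
\]
The law of $(\rho,\hF)$ under $\Pi_r$ depends only on $r$. We have $\hF>0$ almost everywhere by Lemma \ref{neg}. We also have $\hF<\infty$ almost everywhere. By time reversal it suffices to check this near $x$. There
\[
E^x[\hF(\tau_{r/2})]\le C_r\sum_{j\ge0}(j+1)e^{a\gamma j}M(B(x,e^{-j})),
\]
and by \eqref{mom} this sum has a finite moment of small order, since $a\gamma<\xi'(0)$.

Set
\[
\zeta(q)=a^2-2a\gamma q-\xi(-q)=d+b(q-s)+\frac{\gamma^2}2(q-s)^2 .
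\]
On $B(x,r/2)$ we have $d\hF\ge c\,r^{-2a\gamma}dF$. Hence Lemma \ref{neg} gives
\begin{equation}\label{basic}
e^{a^2G(x-y)}\,\E E^x\big[\hF(\tau_\eps)^{-q}\big]\le Cr^{-\zeta(q)}\qquad(r\le1,\ e^{-2}r\le\eps\le r/2).
\end{equation}
Finally, let $\Omega_w$ be a centred Gaussian variable of variance $w$, and put
\[
\psi(z)=e^{sz-e^z},\qquad\Psi_w(z)=\E\,\psi(z+\gamma\Omega_w).
\]
Both functions have integral $\Gamma(s)$.

\begin{lemma}\label{scaling}
Let $\ell\ge0$, $\eps\in(0,1]$ and $r'=e^\ell r$. Let $\cA$ be the event that $\rho$, divided by the distance between the endpoints, lies in a given subset of $[1,\eps/r']$.
\begin{enumerate}
\item[(a)] For $q>0$, $\Pi_r[\hF^{-q};\cA]\le Ce^{\zeta(q)\ell}\,\Pi^Y_{r'}[\hF^{-q};\cA]$.
\item[(b)] The quantity $\Pi_r[\lambda^se^{-\lambda\hF};\cA]$ is bounded above, and for $\ell\ge C$ also below, by expressions of the form
\[
\kappa\,e^{d\ell+O(\eps)}\,\Pi^Y_{r'}\Big[\hF^{-s}\,\Psi_{\ell+O(1)}\big(L+\ln\hF-b\ell+O(1)\big);\cA\Big].
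\]
The $O$ terms are deterministic and do not depend on $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v=G_\ell(0)$. The paths in $\cA$ stay in $B(x,\eps e^{-\ell})$, where the covariance of $X_\ell$ lies in $[v-C\eps,v]$. Let $\hF'$ be the functional $\hF$ of the rescaled path in the field $Y^\ell$. By \eqref{cov} and \eqref{star},
\[
\hF=e^{-2\ell+2a\gamma v+O(\eps)}\int e^{\gamma X_\ell(B)-\gamma^2v/2}\,d\hF',\qquad e^{a^2G(x-y)}=e^{a^2v+O(\eps)}e^{a^2K(e^\ell(x-y))}.
\]
Condition on the path and on $Y^\ell$. Kahane's inequality \cite{Kah} says that the expectation of a convex function of the last integral is monotone in the covariance of the continuous field $X_\ell$. We may therefore replace $X_\ell$ by the constant field $\Omega_w$, with $w=v$ for an upper bound and $w=v-C\eps$ for a lower bound. Thus $\Pi_r[e^{-\lambda\hF};\cA]$ lies between two expressions
\[
e^{a^2v+O(\eps)}\,\E\,\Pi^Y_{r'}\big[\exp(-\lambda e^{U}\hF);\cA\big],\qquad U=\mu_0+\gamma\Omega_w,\quad \mu_0=-2\ell+\Big(2a\gamma-\frac{\gamma^2}2\Big)v+O(\eps).
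\]
Integrating the upper bound against $\lambda^{q-1}d\lambda$ gives (a).

For (b), write $\lambda^s\exp(-\lambda e^U\hF)=e^{-sU}\hF^{-s}\psi(L+U+\ln\hF)$. Weighting by $e^{-sU}$ produces the factor $e^{-s\mu_0+a^2w/2}$ and moves the mean of $U$ to $\mu_0-a\gamma w=-b\ell+O(1)$. It remains to note that $a^2v-s\mu_0+a^2w/2=d\ell+\ln\kappa+O(\eps)$.
\end{proof}

We now show that paths much larger than $|x-y|$ contribute little.

\begin{proposition}\label{mellin}
If $q>0$ and $\zeta'(q)>0$, then $\Pi_r[\hF^{-q};\cA_i]\le Ce^{-\delta i}r^{-\zeta(q)}$ for all $r\le1$ and $i\ge1$. In particular $\Pi_r[\hF^{-q}]\le Cr^{-\zeta(q)}$.
\end{proposition}
\begin{proof}
Suppose first that $e^ir\ge1$. Apply Lemma \ref{initial} with $\eps=r/2$ and \eqref{basic}, and then with $\eps=e^{i-1}r/2$ and Lemma \ref{neg}. For all $q_1,q_2>0$ we get
\[
\Pi_r[\hF^{-q_1};\cA_i]\le Cr^{-\zeta(q_1)},\qquad \Pi_r[\hF^{-q_2};\cA_i]\le Cr^{-a^2}(e^ir)^{-q_2/2}.
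\]
Choose $q_1\in(0,q)$ with $\zeta(q_1)<\zeta(q)$. Then choose $\theta\in(0,1)$ so small that $(1-\theta)\zeta(q_1)+\theta a^2<\zeta(q)$, and define $q_2$ by $q=(1-\theta)q_1+\theta q_2$. H\"older's inequality gives the bound $Cr^{-\zeta(q)+\delta}(e^ir)^{-\delta}$, as required.

If $e^ir<1$, Lemma \ref{scaling}(a) with $\ell=u-i$ and $\eps=1$ reduces the claim to the case just treated, for the field $Y$.
\end{proof}

The central object of the proof is the profile
\[
f_L(u)=e^{-du}\,\Pi_{e^{-u}}\big[\lambda^se^{-\lambda\hF}\big],\qquad u\ge0 .
\]
Let $f_{L,i}$ be the contribution of $\cA_i$ to $f_L$. We use the norm $\|f\|=\sum_{j\ge0}\sup_{[j,j+1]}|f|$. For a Frostman measure it satisfies
\begin{equation}\label{norm}
\int_{r\le1} r^{-d}|f(u)|\,\nu(dy)\le C\|f\|\qquad\text{for all }x .
\end{equation}

\begin{proposition}\label{profile}
\begin{enumerate}
\item[(a)] For all $L$ and $i$, $\|f_{L,i}\|\le Ce^{-\delta i}$.
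\item[(b)] For each $\eta>0$ there are $C,\delta$ such that $f_L(u)\le Ce^{-\delta(u+L)}$ whenever $L\ge0$ and $|bu-L|\ge\eta L$.
\item[(c)] The limit $c_*=\lim_{r\to0}r^d\,\Pi_r[\hF^{-s}]$ exists in $(0,\infty)$, $c_*=\kappa c_*^Y$, and
\[
\big\|f_L-\Gamma(s)\,c_*\,b^{-1}\varphi_L\big\|\to0\qquad(L\to\infty).
\]
\item[(d)] For large $L$ and $|u-L/b|\le1$, $f_L(u)\ge cL^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with two facts about $\Psi$. We have $\psi(z)\le Ce^{-s|z|}$. Distinguishing whether $|\gamma\Omega_w|\ge|z|/2$ or not, we obtain
\begin{equation}\label{Psi}
\Psi_w(z)\le C(1+w)^{-1/2}e^{-cz^2/(1+w)}+Ce^{-c|z|}.
\end{equation}
Consider a function $u\mapsto\Psi_{u+O(1)}(z-bu+O(1))$, with given bounds on the $O$ terms. By \eqref{Psi}, its norm is bounded uniformly in $z\in\R$. This is the first fact.

The second is that, for $z=L$, it differs from $\Gamma(s)\varphi_L/b$ by $o(1)$ in norm as $L\to\infty$. Indeed, on $\{|u-L/b|\le R\sqrt L\}$ the difference is uniformly $o(L^{-1/2})$. This follows by dominated convergence in the convolution of $\psi$ with the Gaussian density. By \eqref{Psi}, the contribution of the other values of $u$ is small when $R$ is large.

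(a) For $u\ge i$, use Lemma \ref{scaling}(b) with $\ell=u-i$ and $\eps=1$. The measure $\Pi^Y_{e^{-i}}$ that appears does not depend on $u$. By the first fact and Proposition \ref{mellin}, this range contributes at most
\[
Ce^{-di}\,\Pi^Y_{e^{-i}}[\hF^{-s};\cA_i]\le Ce^{-\delta i}
\]
to the norm. For $u<i$, the inequality $\lambda^se^{-\lambda\hF}\le C\hF^{-s}$ and Proposition \ref{mellin} give $f_{L,i}(u)\le Ce^{-\delta i}$. This range contributes at most $Cie^{-\delta i}$.

(b) We have $\lambda^se^{-\lambda\hF}\le C\lambda^{s-q}\hF^{-q}$. So for $q$ close to $s$, Proposition \ref{mellin} gives
\begin{equation}\label{LD}
f_L(u)\le C\exp\Big((s-q)(L-bu)+\frac{\gamma^2}2(q-s)^2u\Big).
\end{equation}
The hypothesis implies $|L-bu|\ge c(u+L)$. Take $q-s$ small, with the sign of $L-bu$.

(c) Fix an integer $J\ge1$ and let $\cA=\cA_1\cup\dots\cup\cA_J$. Put
\[
c_J=\kappa\,e^{-2dJ}\,\Pi^Y_{e^{-2J}}[\hF^{-s};\cA].
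\]
These numbers are positive because $\hF<\infty$, and bounded by Proposition \ref{mellin}. For $u\ge2J+C$, apply Lemma \ref{scaling}(b) with $\ell=u-2J$ and $\eps=e^{-J}$.

Integrating over $L\in\R$ gives $r^d\Pi_r[\hF^{-s};\cA]=e^{O(e^{-J})}c_J$. With Proposition \ref{mellin}, we deduce that the upper and lower limits of $r^d\Pi_r[\hF^{-s}]$ are within $Ce^{-\delta J}$ of $c_J$. Hence $c_*$ exists and equals $\lim c_J$. It follows that $c_*=\kappa c_*^Y$. The case $J=1$ shows that $c_*>0$.

Next keep $J$ fixed and apply the second fact for each value of $\hF\in(0,\infty)$. The first fact allows dominated convergence under $\hF^{-s}\Pi^Y_{e^{-2J}}$. The range $u\le2J+C$ is negligible by (b). We obtain
\[
\limsup_{L\to\infty}\Big\|\sum_{i\le J}f_{L,i}-\Gamma(s)\,c_J\,b^{-1}\varphi_L\Big\|\le Ce^{-J}.
\]
By (a), we may let $J\to\infty$.

(d) Use the lower bound of Lemma \ref{scaling}(b) as in (c), with $J=1$. Restrict to an event of positive measure on which $|\ln\hF|$ is bounded. For bounded $z$ and $w\ge1$ we have $\Psi_w(z)\ge cw^{-1/2}$.
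\end{proof}

\subsection{The formula in the mean}
We use the following form of the Tauberian theorem.

\begin{lemma}\label{taub}
Let $h:(0,\infty)\to[0,\infty]$ be nonincreasing, with Laplace transform $\hh$.
\begin{enumerate}
\item[(a)] We have $h(t)=t^{s-1+o(1)}$ as $t\to0$ if and only if $\hh(\lambda)=\lambda^{-s+o(1)}$ as $\lambda\to\infty$.
\item[(b)] Suppose that $\lambda^s\hh(\lambda)=\Gamma(s)\vartheta(L)+o(1)$, where $\vartheta$ is bounded and $\vartheta(L+v)-\vartheta(L)\to0$ for each $v$. Then $t^{1-s}h(t)=\vartheta(\ln(1/t))+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $th(t)\le e\,\hh(1/t)$ and $\hh(\lambda)\le\int_0^th+h(t)/\lambda$. For the lower bound on $h$, take $\lambda=t^{-1+\eta}$ in the second inequality and let $\eta\to0$.

For (b), let $t_k\to0$ be such that $\vartheta(\ln(1/t_k))$ has a limit $\vartheta_\infty$. The Laplace transforms of the functions $t_k^{1-s}h(t_k\,\cdot)$ converge to that of $\vartheta_\infty t^{s-1}$. By the continuity theorem and monotonicity, the functions converge pointwise. Evaluate them at $1$.
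\end{proof}

Let $\Phi(\lambda)=\lambda^s\hh_{\tn}(\lambda)$. By Lemma \ref{kernel}(a) and \eqref{girs},
\begin{equation}\label{Phi}
\Phi(\lambda)=\iint\W_{x,y}[\lambda^se^{-\lambda F}]\,\tn(dx)\tn(dy),\qquad \E[\Phi(\lambda)]=\int e^{du}f_L(u)\,\varpi(du),
\end{equation}
where $\varpi$ is the image of $\nu\otimes\nu$ under $u$.

\begin{proof}[Proof of Theorem \ref{T}(i)]
Both $t\iint p_t\,d\nu\,d\nu$ and $\nu\otimes\nu(r\le\sqrt t)$ are comparable to $\sum\nu(Q)^2$, the sum being over a grid of mesh $\sqrt t$. Thus \eqref{euclid} means that $\varpi([u,\infty))=e^{-du+o(u)}$. In particular it implies $I_\beta(\nu)<\infty$ for all $\beta<d$. By Lemma \ref{taub}(a), \eqref{DB} means that $\E[\Phi(\lambda)]=\lambda^{o(1)}$.

Assume \eqref{euclid}. Parts (a) and (b) of Proposition \ref{profile} give $\E[\Phi(\lambda)]\le\lambda^{o(1)}$. For the lower bound, fix $\eta>0$. There is $u_0\in[L/b,(1+\eta)L/b]$ with $\varpi([u_0,u_0+1])\ge e^{-du_0-o(L)}$. By Proposition \ref{profile}(d), $\E[\Phi(e^{bu_0})]\ge e^{-o(L)}$. Since $\hh_{\tn}$ is nonincreasing, $\E[\Phi(\lambda)]\ge\lambda^{-s\eta-o(1)}$. This proves \eqref{DB}.

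Assume \eqref{DB}. Proposition \ref{profile}(d) with $L=bu$ gives $\varpi([u,u+1])\le e^{-du+o(u)}$, and hence the same bound for $\varpi([u,\infty))$. Suppose that $\varpi([u_0,\infty))\le e^{-(d+\eta)u_0}$ for some $\eta>0$ and arbitrarily large $u_0$. Then $e^{du}\varpi([u,\infty))\le e^{-\eta u_0/2}$ on $[u_0,(1+\frac\eta{2d})u_0]$. Take for $L/b$ the midpoint of this interval. Parts (a) and (b) of Proposition \ref{profile} give $\E[\Phi(\lambda)]\le C\lambda^{-\delta}$, a contradiction.
\end{proof}

From now until the end of Section \ref{sec:as}, $\nu$ is a Frostman measure. Since $\int|\varphi_L'|=O(L^{-1/2})$, Fubini's theorem gives, uniformly in $x$,
\begin{equation}\label{parts}
\int r^{-d}\varphi_L(u)\,\nu(dy)=\int_\R\nu(B(x,e^{-u}))\,\big(e^{du}\varphi_L(u)\big)'\,du=d\,\Theta_L(x)+O(L^{-1/2}).
\end{equation}
We define
\[
\mathfrak c=d\,c_*/b .
\]
Proposition \ref{profile}(c), \eqref{norm} and \eqref{parts} yield $\E[\Phi(\lambda)]=\Gamma(s)\mathfrak c\int\Theta_L\,d\nu+o(1)$. By Lemma \ref{taub}(b),
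\begin{equation}\label{mean}
t^{1-s}\,\E[h_{\tn}(t)]=\mathfrak c\int\Theta_{\ln(1/t)}\,d\nu+o(1).
\end{equation}

\subsection{The almost sure formula}\label{sec:as}
For large $L$, put $J=\lfloor L^{1/4}\rfloor$ and $n=\lfloor L^{1/3}\rfloor$. Let $U_j(Q)$ be the part of the first integral in \eqref{Phi} that comes from
\[
x\in Q,\qquad j\le u<j+1,\qquad \rho\le e^Jr .
\]
Let $\Phi^\circ=\sum_jU_j(\R^2)$, the sum being over the integers $j\in[L/(2b),2L/b]$. By parts (a) and (b) of Proposition \ref{profile},
\begin{equation}\label{trunc}
\E[\Phi(\lambda)-\Phi^\circ]\le Ce^{-\delta J}.
\end{equation}
The proof rests on two lemmas.

\begin{lemma}\label{conc}
We have $\E\big|\Phi^\circ-\E[\Phi^\circ|\cF_n]\big|\le CLe^{CJ-\delta n}$. For every deterministic bounded $f$, we also have $\E\big|\int f\,d\tn-\int fV_n\,d\nu\big|\le C\|f\|_\infty e^{-\delta n}$.
\end{lemma}

\begin{lemma}\label{cond}
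Outside an event of probability $O(L^{-2})$,
\[
\E[\Phi^\circ|\cF_n]=\int\big(\Gamma(s)\mathfrak c\,\Theta_L(x)+o(1)\big)V_n(x)\,\nu(dx),
\]
where $o(1)$ is bounded by a deterministic quantity that tends to $0$ as $L\to\infty$.
\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{T}(ii)]
Fix $\eps>0$. The bounds in \eqref{trunc} and in the two lemmas are summable along $L\in\eps\mathbb N$. The martingale $\int V_n\,d\nu$ is almost surely bounded. By the Borel--Cantelli lemma, almost surely along this sequence,
\[
\Phi(\lambda)-\Gamma(s)\mathfrak c\int\Theta_L\,d\tn\to0 .
\]
The function $\lambda^{-s}\Phi(\lambda)$ is monotone and $\Theta_L$ varies slowly. Letting $\eps\to0$ along a sequence, we obtain the same limit as $L\to\infty$ through real values. Lemma \ref{taub}(b) now gives \eqref{main} almost surely.

The negative part of the expression in \eqref{main} is at most $C\tn(\R^2)$, so it tends to $0$ in $L^1$. The mean of the expression tends to $0$ by \eqref{mean}. This gives convergence in $L^1$.
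\end{proof}

In the two remaining proofs, $\nu_\ell$ denotes $e^{d\ell}$ times the image of $\nu$ under $x\mapsto e^\ell x$. It is a Frostman measure with the same constant. Let $\tn_\ell$ be its dressing by $Y^\ell$, so that
\begin{equation}\label{nustar}
\tn(dx)=e^{-d\ell}V_\ell(x)\,\tn_\ell(e^\ell dx).
\end{equation}
Let $F^\ell$ be the additive functional of $M^\ell$, and let $V^*_\ell=V_\ell e^{2aO_\ell}$.

\begin{proof}[Proof of Lemma \ref{conc}]
Fix $p\in(1,2)$ with $a^2p<2d$, and let $\mathcal Q_\ell$ be a grid of squares of side $e^{-\ell}$.

\emph{Step 1: martingale differences.} Let $j\ge n\ge0$ be integers and let $U$ be a random measure with total mass $|U|$. Assume that $U(Q)$ depends only on $Z$ and $(Y_v)_{v\ge0}$ within distance $e^{J+1-j}$ of $Q$, and that
\begin{equation}\label{hyp}
\E[U(Q)|\cF_\ell]\le C_0\int_QV^*_\ell\,d\nu\qquad(\ell\le j).
\end{equation}
For $\ell<j$ and $Q\in\mathcal Q_\ell$, let $D_\ell(Q)=\E[U(Q)|\cF_{\ell+1}]-\E[U(Q)|\cF_\ell]$. Given $\cF_\ell$, these variables are centred and split into $Ce^{2J}$ families of independent variables. The von Bahr--Esseen inequality \cite{vBE} bounds the $p$-th absolute moment of a sum of independent centred variables by twice the sum of their $p$-th absolute moments. With \eqref{hyp} and \eqref{gauss}, it gives
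\[
\E\Big|\sum_QD_\ell(Q)\Big|^p\le CC_0^pe^{CJ}\sum_Q\nu(Q)^pe^{a^2p(p-1)\ell/2}\le CC_0^pe^{CJ}\nu(\R^2)\,e^{-(p-1)(d-a^2p/2)\ell}.
\]
We sum the $L^p$ norms over $n\le\ell<j$. Treating $|U|-\E[|U|\,|\cF_j]$ in the same way, we obtain
\begin{align}
\big\|\E[|U|\,|\cF_j]-\E[|U|\,|\cF_n]\big\|_p&\le CC_0e^{CJ-\delta n}\nu(\R^2)^{1/p},\label{md1}\\
\big\||U|-\E[|U|\,|\cF_j]\big\|_p^p&\le Ce^{CJ}\sum_{Q\in\mathcal Q_j}\E[U(Q)^p].\label{md2}
\end{align}
Apply \eqref{md1} to $U=f\tn$ with $f\ge0$ and $J=0$, and let $j\to\infty$. This proves the second assertion of the lemma. With $n=0$ it also shows, for $X$ or for $Y$, that
\begin{equation}\label{pmom}
\E[\tn(Q)^p]\le C\nu(Q)\qquad\text{for sets $Q$ of bounded diameter.}
\end{equation}

\emph{Step 2: $U_j$ satisfies \eqref{hyp}.} The locality assumption holds by construction. Use $\lambda^se^{-\lambda F}\le CF^{-s}$ and apply Lemma \ref{initial} on each of $\cA_1,\dots,\cA_J$. This gives
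\[
U_j(Q)\le CJ\iint_{x\in Q,\ j\le u<j+1}E^x\big[F(\tau_{e^{-j-2}})^{-s}\big]\,\tn(dx)\tn(dy).
\]
For $\ell\le j$, the point $y$ and the stopped path lie within distance $e^{-\ell}$ of $x$. Write $x'=e^\ell x$ and $y'=e^\ell y$. By \eqref{star}, \eqref{VL} and \eqref{nustar},
\begin{equation}\label{freeze}
U_j(Q)\le CJe^{-d\ell}\iint_{x\in Q,\ j\le u<j+1}V^*_\ell(x)\,E^{x'}\big[F^\ell(\tau_{e^{\ell-j-2}})^{-s}\big]\,\tn_\ell(dx')\tn_\ell(dy').
\end{equation}
Average over $Y^\ell$, using \eqref{girs} and \eqref{basic}. The inner integral is then at most $C\int|x'-y'|^{-d}\nu_\ell(dy')$ over an annulus of bounded ratio, which is bounded. This proves \eqref{hyp} with $C_0=CJ$.

\emph{Step 3: the last difference.} Let $Q\in\mathcal Q_j$ and $Q'=e^jQ$. By \eqref{freeze} with $\ell=j$,
\[
U_j(Q)\le CJe^{-dj}\big(\sup_QV_j^*\big)HT,
\]
where
\[
H=\sup_{x'\in Q'}E^{x'}[F^j(\tau_{e^{-2}})^{-s}],\qquad T=\tn_j\otimes\tn_j\big(x'\in Q',\ e^{-1}<|x'-y'|\le1\big).
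\]
The pair $(H,T)$ is independent of $\cF_j$.

The variable $H$ has bounded moments of all orders. To see this, cover $Q'$ by boundedly many discs $B(z,\eps_0)$ with $\eps_0=e^{-2}/8$. A path started in $B(z,\eps_0)$ hits $\partial B(z,2\eps_0)$ and then moves by $\eps_0$, all before $\tau_{e^{-2}}$. So the supremum over that disc is at most three times the mean of $E^w[F^j(\tau_{\eps_0})^{-s}]$ over $w\in\partial B(z,2\eps_0)$. Lemma \ref{neg} applies to this mean.

Take $p'\in(p,2)$ with $a^2p'<2d$. The variable $T$ is at most a sum of boundedly many products $\tn_j(Q_1)\tn_j(Q_2)$, where $Q_1\subset Q'$ and $Q_2$ have bounded diameter and are at distance at least $e^{-2}$. After factoring out the continuous field made of the layers $v\le2$ of $Y^j$, the two factors are independent. Hence \eqref{pmom} gives $\E[T^{p'}]\le C\nu_j(Q')$.

At most $Ce^{2j}$ squares meet the support of $\nu$. H\"older's inequality and \eqref{gauss} now give
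\[
\sum_{Q\in\mathcal Q_j}\E[U_j(Q)^p]\le CJ^pe^{-dpj+a^2p(p-1)j/2}\,e^{2j(1-p/p')}\,e^{djp/p'} .
\]
As $p'\downarrow p$, the coefficient of $j$ in the exponent tends to $-(p-1)(d-a^2p/2)<0$. So the sum is at most $CJ^pe^{-\delta j}$ for a suitable $p'$. Combining this with \eqref{md1} and \eqref{md2}, and summing over the $O(L)$ values of $j$, proves the first assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cond}]
Consider the event that, on $B(0,1)$, we have $|X_n|\le L^{2/5}$ and $|X_n(z)-X_n(z')|\le1/L$ whenever $|z-z'|\le e^{-L/(3b)}$. It belongs to $\cF_n$. Its complement has probability $O(L^{-2})$, by \eqref{gauss} for the first condition, and by \eqref{cov}, Borell's inequality and a union bound for the second.

The paths counted in $\Phi^\circ$ have $\rho\le e^{-L/(3b)}$. On our event they therefore satisfy
\[
F=e^{O(1/L)}\Lambda_n(x)F^n,\qquad V_n(y)=e^{O(1/L)}V_n(x),
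\]
where $F^n$ is evaluated on the rescaled path. Put $L'=L+\ln\Lambda_n(x)\pm C/L$, so that $L'=L+O(L^{2/5})$. Use \eqref{VL}, \eqref{nustar}, and \eqref{girs} for the field $Y^n$. We find that $\E[\Phi^\circ|\cF_n]$ lies between the two expressions
\[
e^{O(1/L)}\,\kappa\iint V_n(x)\,r^{-d}f^{\circ}_{L'}(u-n)\,\nu(dx)\nu(dy),
\]
where $f^\circ_{L'}$ is $f^Y_{L'}$ with the restrictions on $u$ and $\rho$ that define $\Phi^\circ$.

By parts (a) and (b) of Proposition \ref{profile}, these restrictions change $f^Y_{L'}$ by $o(1)$ in norm. Since $L'-L$ and $n$ are $o(\sqrt L)$, we have $\|\varphi_{L'}(\cdot-n)-\varphi_L\|\to0$ uniformly. Proposition \ref{profile}(c) thus shows that $\kappa f^\circ_{L'}(\cdot-n)-\Gamma(s)c_*\varphi_L/b$ tends to $0$ in norm, uniformly in $x$. We conclude by \eqref{norm} and \eqref{parts}.
\end{proof}

\subsection{Upper bound for the capacity}
Consider the half-open dyadic subsquares $Q$ of $[-\frac12,\frac12)^2$. Let $|Q|$ be the side length of $Q$, let $3Q$ be the concentric square of side $3|Q|$, and put $M_Q=M(3Q)$. Let $N_Q$ be the number of dyadic squares $Q'\supseteq Q$ with $M_{Q'}\le2M_Q$. We give $Q$ the resistance
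\[
R_Q=M_Q^{-s}N_Q^{-2}.
\]
The factor $N_Q^{-2}$ accounts for long chains of nested squares of comparable mass. The bound follows from two lemmas.

\begin{lemma}\label{tree}
Almost surely, for all $\alpha\ge0$ and all probability measures $\mu$ on $B(0,1/2)\cap\cS$,
\[
\sum_QR_Q\,\mu(Q)^2\le C\Big(\alpha^s+\iint\M^\alpha_s\,d\mu\,d\mu\Big).
\]
\end{lemma}

\begin{lemma}\label{conductance}
We have $\E[1/R_Q]\le C|Q|^d$.
\end{lemma}

Let $A\subset B(0,1/2)$ be Borel. Borel sets are capacitable, so $\Cp_d(A)$ is the infimum of $\Cp_d(D)$ over the open sets $D$ with $A\subset D\subset B(0,1/2)$. Such a set has an equilibrium measure $\mu_D$ on $\overline D$, with $I_d(\mu_D)=\Cp_d(D)$ and with potential at least $1$ on $D$ \cite[Chapter II]{Lan}. Put $w_Q=|Q|^{-d}\mu_D(3Q)$. Decomposing the potential and the energy dyadically, we get
\[
\sum_{Q\ni x}w_Q\ge c\quad(x\in A),\qquad \sum_Qw_Q^2|Q|^d\le C\,\Cp_d(D).
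\]
Let $\Sigma_D=\sum_Qw_Q^2/R_Q$. By Lemma \ref{conductance}, $\E[\Sigma_D]\le C\,\Cp_d(D)$. For a probability measure $\mu$ on $A\cap\cS$, the Cauchy--Schwarz inequality and Lemma \ref{tree} give
\begin{equation}\label{CS}
c^2\le\Big(\sum_Qw_Q\mu(Q)\Big)^2\le C\,\Sigma_D\Big(\alpha^s+\iint\M^\alpha_s\,d\mu\,d\mu\Big).
\end{equation}
With $\alpha=0$ we obtain $C_s^0(A)\le C\Sigma_D$, and hence $\E[C^0_s(A)]\le C\,\Cp_d(A)$. If $\Cp_d(A)=0$, then $\Sigma_D\to0$ almost surely along a suitable sequence of sets $D$. By \eqref{CS}, every $\mu$ then has infinite energy, for every $\alpha\ge0$.

\begin{proof}[Proof of Lemma \ref{tree}]
Take Lipschitz functions $\mathbf 1_Q\le\phi_Q\le\mathbf 1_{3Q}$ with $\int|\nabla\phi_Q|^2\le C$. Given a finite family of disjoint squares with $\lambda M_Q\le1$, let $f=\max_Q\mu(Q)\phi_Q$. Then
\[
\int f\,d\mu\ge\sum\mu(Q)^2,\qquad \frac12\int|\nabla f|^2dx+\lambda\int f^2dM\le C\sum\mu(Q)^2 .
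\]
So Lemma \ref{kernel}(c) gives $\hh_\mu(\lambda)\ge c\sum\mu(Q)^2$. Apply this to finite subfamilies of the maximal squares with $\lambda M_Q\le1$. With $\mathfrak m(x,y)=\inf\{M_Q;\ x,y\in Q\}$, we obtain $\hh_\mu(\lambda)\ge c\,\mu\otimes\mu(\mathfrak m<1/\lambda)$. Therefore
\[
\Gamma(s)\iint\M_s^\alpha\,d\mu\,d\mu=\int_0^\infty\lambda^{s-1}\hh_\mu(\alpha+\lambda)\,d\lambda\ge c\iint(\mathfrak m^{-s}-\alpha^s)\,d\mu\,d\mu .
\]
Now consider the squares containing $x$ and $y$ whose mass $M_Q$ lies in $(2^{-k-1},2^{-k}]$. The $i$-th largest of them has $N_Q\ge i$, so their total resistance is at most $C2^{ks}$. Summing over $k$ gives $\sum_{Q\ni x,y}R_Q\le C\,\mathfrak m(x,y)^{-s}$. Integrate this against $\mu\otimes\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conductance}]
Let $Q_j$ be the $j$-th ancestor of $Q$, and fix $s'\in(s,1)$. If $N_Q>j$, then $Q_j$ exists and $M_{Q_j}\le2M_Q$. Hence
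\[
\E[M_Q^s;\,N_Q>j]\le2\,\E\big[M_Q^{s'}M_{Q_j}^{s-s'}\big].
\]
Apply \eqref{star} with $e^{-\ell}=|Q_j|$. By \eqref{gauss}, the field $X_\ell$ contributes a factor at most $C|Q_j|^{\xi(s)}$. For the measure $M^\ell$, H\"older's inequality and \eqref{mom} give the bound $C2^{-j\xi(ps')/p}$, for any $p>1$ with $ps'<1$.

Since $\gamma\le2$, the function $\xi$ is strictly increasing on $[0,1]$. So $\xi(ps')/p>d$ when $p$ is close to $1$, and $\E[M_Q^s;N_Q>j]\le C|Q|^d2^{-\delta j}$. Multiply by $2j+1$ and sum over $j\ge0$.
\end{proof}

\subsection{Lower bound for the capacity}
Let $\nu$ be a probability measure on $A\subset B(0,1/2)$ with $I_d(\nu)<\infty$. Since $d>a^2/2$, the measure $\tn$ is almost surely nonzero and carried by $A\cap\cS$, and $\E[\tn(A)]=1$. Let $\mathcal I=\iint\M^0_s\,d\tn\,d\tn$. By Lemma \ref{kernel}(a), \eqref{girs} and Proposition \ref{mellin},
\[
\E[\mathcal I]=\iint\Pi_{|x-y|}[\hF^{-s}]\,\nu(dx)\nu(dy)\le CI_d(\nu).
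\]
Hence $C_s^\alpha(A)\ge C^0_s(A)\ge\tn(A)^2/\mathcal I>0$ almost surely. The Cauchy--Schwarz inequality gives $\E[C_s^0(A)]\ge1/\E[\mathcal I]\ge c/I_d(\nu)$. This is the lower bound in Theorem \ref{Tcap}.

The positivity criterion is now proved for bounded sets. It extends to all Borel sets, because a nonzero measure of finite energy has a nonzero restriction to some ball.

Finally, apply the criterion to all rational $s\in(0,1)$. The property $C_s^1(A)>0$ is monotone in $s$, and $C_s^\alpha(A)>0$ implies $C^1_s(A)>0$ by monotonicity of $h_\mu$. The function $\xi$ is an increasing bijection from $[0,1]$ to $[0,2]$. By Frostman's theorem, the Hausdorff dimension of $A$ is therefore $\xi(\dim_\gamma(A))$, for every $\alpha\ge0$. This completes the proof of Theorem \ref{Tcap}.\qed

\appendix
\section{The heat kernel for $\gamma\le2$}
We prove Lemma \ref{kernel}. The proof of Lemma \ref{neg} uses only the definition of $F$. By that lemma, Fubini's theorem and the Markov property at rational times, for almost every field $F$ is strictly increasing from every point of $\cS$. It tends to infinity by recurrence. Hence $B\circ F^{-1}$ is a conservative $M$-symmetric diffusion on $\cS$. Its Dirichlet form on $L^2(M)$ is $\frac12\int|\nabla f|^2dx$, and the domain contains the compactly supported Lipschitz functions \cite[Theorem 6.2.1]{FOT}. Let $P_t$ be its semigroup.

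Let $g_\lambda(x,y)=\W_{x,y}[e^{-\lambda F}]$, which is symmetric. The Palm formula for bridges \cite{FPY} gives, for $x\in\cS$ and $f\ge0$,
\[
\int_0^\infty e^{-\lambda t}P_tf(x)\,dt=E^x\int_0^\infty e^{-\lambda F(v)}f(B_v)\,dF(v)=\int g_\lambda(x,y)f(y)\,M(dy).
\]
So the resolvent is absolutely continuous from every point of $\cS$. For a symmetric process this implies that $P_t(x,\cdot)$ has a density $\tilde p_t(x,\cdot)$ for all $t>0$ and $x\in\cS$ \cite[Theorem 4.2.4]{FOT}. As in \cite{Yan}, the function
\[
\p_t(x,y)=\int\tilde p_{t/2}(x,z)\,\tilde p_{t/2}(y,z)\,M(dz)\in[0,\infty]
\]
is a symmetric density satisfying the Chapman--Kolmogorov equation everywhere on $\cS$. For $\gamma<2$ it coincides with the continuous kernel of \cite{MRVZ}.

(a) For $y\in\cS$ we have $g_\lambda(\cdot,y)=\int_0^\infty e^{-\lambda v}\p_v(\cdot,y)\,dv$, $M$-almost everywhere. Apply $e^{-\lambda t}P_t$ to both sides at the point $x$. On the left, use the strong Markov property of $\W_{x,y}$ at time $F^{-1}(t)$. This gives
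\[
\W_{x,y}[e^{-\lambda F};F>t]=\int_t^\infty e^{-\lambda v}\p_v(x,y)\,dv\qquad(t>0).
\]
Since $0<F<\infty$ almost everywhere when $x,y\in\cS$, this proves (a).

(b) Let $\mu_t=\int\p_t(x,\cdot)\,\mu(dx)$. Then $h_\mu(t)=\|\mu_{t/2}\|^2_{L^2(M)}$ and $\mu_{t+v}=P_v\mu_t$. The operators $P_v$ are contractions, and $\int\mu_t\,dM=\mu(\cS)>0$. This proves (b).

(c) We may assume that $\hh_\mu(\lambda)<\infty$, so that $\mu_\eps\in L^2(M)$ by (b). By the spectral theorem and the Cauchy--Schwarz inequality,
\[
\Big(\int P_\eps f\,d\mu\Big)^2=\langle f,\mu_\eps\rangle_{L^2(M)}^2\le\Big(\frac12\int|\nabla f|^2dx+\lambda\int f^2dM\Big)\int_0^\infty e^{-\lambda t}h_\mu(t+2\eps)\,dt .
\]
The last integral is at most $\hh_\mu(\lambda)$. As $\eps\to0$, $P_\eps f\to f$ boundedly on $\cS$, and (c) follows.\qed

\end{document}
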